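\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DDT}{\mathsf{DT}}
\newcommand{\PPT}{\mathsf{PT}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the DT/PT correspondence for smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Donaldson--Thomas invariants, stable pairs, Behrend function.}
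\subjclass[2020]{Primary 14N35; Secondary 14C05.}

\begin{document}

\begin{abstract}
We give a short proof of Ricolfi's DT/PT correspondence for the contribution of a smooth curve in a Calabi--Yau threefold. A trace computation separates the deformations of the curve from those of its embedded points, and the points are then counted on an explicit matrix model. The argument uses no relative cycles, Hall algebras or obstruction theories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth projective threefold and let $\beta\in H_2(Y,\Z)$. Two moduli spaces are used to count curves in the class $\beta$. The Hilbert scheme $I_m(Y,\beta)$ parametrizes subschemes $Z\subset Y$ of dimension at most one with $[Z]=\beta$ and $\chi(\OO_Z)=m$. The space $P_m(Y,\beta)$ of \cite{PT} parametrizes \emph{stable pairs} $(F,s)$: here $F$ is a pure one-dimensional sheaf of class $\beta$ with $\chi(F)=m$, and $s$ is a section generating $F$ outside a finite set. When $Y$ is Calabi--Yau, the Euler characteristics of these spaces, weighted by the Behrend function $\nu$ \cite{Beh}, are the Donaldson--Thomas (DT) and Pandharipande--Thomas (PT) invariants. The DT/PT correspondence \cite{PT,Bri,Toda} says that the ratio of their generating series is the degree zero DT series, which by \cite{BF} is
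\[
\DDT_0(q)=M(-q)^{\chi(Y)},\qquad M(q)=\prod_{k\geq 1}(1-q^k)^{-k}.
\]

\subsection{Main result}
This note concerns the contribution of a single smooth curve $C\subset Y$, of genus $g$ and class $\beta$. For $n\geq 0$, put $I=I_{1-g+n}(Y,\beta)$ and $P=P_{1-g+n}(Y,\beta)$. Let $I_n(Y,C)\subset I$ be the locus of subschemes containing $C$, and let $P_n(Y,C)\subset P$ be the locus of pairs with support $C$. The local series are
\[
\DDT_C(q)=\sum_{n\geq 0}q^{1-g+n}\int_{I_n(Y,C)}\nu_I\,\dd\chi,\qquad
\PPT_C(q)=\sum_{n\geq 0}q^{1-g+n}\int_{P_n(Y,C)}\nu_P\,\dd\chi .
\]
The weights come from the ambient moduli spaces, so they depend on how $C$ moves in $Y$. We write $H=I_{1-g}(Y,\beta)$ and assume nothing about the singularity of $H$ at the point $C$.

\begin{theorem}\label{thm:main}
For every smooth curve $C$ of genus $g$ in a smooth projective threefold $Y$,
\[
\DDT_C(q)=\DDT_0(q)\cdot\PPT_C(q)\qquad\text{and}\qquad
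\PPT_C(q)=\nu_H(C)\,q^{1-g}(1+q)^{2g-2}.
\]
\end{theorem}

For $Y$ Calabi--Yau, the first identity is the main theorem of Ricolfi \cite{Ric}, and the second goes back to Pandharipande and Thomas \cite[Section 3]{BPS}. We prove both. The Calabi--Yau condition plays no role.

The proof in \cite{Ric} uses Rydh's theory of relative cycles \cite{Rydh} to show that the Hilbert--Chow morphism is locally a product, with a Quot scheme as fibre. It then appeals to \cite{BPS} and to the computation of the weighted Euler characteristic of that Quot scheme in \cite{LocalDT}. The latter rests on equivariant symmetric obstruction theories \cite{BF} and on a tangent space parity calculation for the resolved conifold \cite{MNOP,BB}. A second proof, by Oberdieck \cite{Ob}, adapts Bridgeland's Hall algebra argument \cite{Bri}; see also \cite{BR}. It covers singular curves as well, which ours does not, but it depends on Joyce's no-poles theorem and on the Behrend function identities of Joyce and Song.

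We keep Ricolfi's plan, which is to split off the motion of $C$ and then count points in the manner of Behrend and Fantechi \cite{BF}. The main simplification is in the first step. We must show that when a curve with embedded points is deformed, the equations of the underlying curve acquire no poles at those points. This holds because they are given by traces of matrices of power series (Lemma \ref{lem:trace}). Traces and norms underlie the general constructions of families of cycles \cite{Ang,Rydh}, but this one computation is all that is needed here.

The second step combines three known facts, each with a short direct proof. The Quot scheme of the ideal of a line in $\A^3$ is a critical locus, as Davison and Ricolfi showed using the conifold \cite{DR}; framed potentials like the one below come from their work, and see also \cite{PaTo}. Its Behrend function at monomial ideals is a sign, which we find by a monodromy argument that Jiang \cite[Section 5]{Jiang} has used for $\Hilb^n\A^3$. Finally, the number of monomial ideals, known from \cite{BB}, follows from the hook formula.

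\medskip
\noindent\emph{Conventions.}
We work over $\C$. Integrals are taken with respect to the topological Euler characteristic. We use freely that they can be computed fibrewise along a morphism, and that the integral of a torus-invariant constructible function equals its integral over the fixed locus.

\section{The DT/PT correspondence}

In this section we state two local results and deduce Theorem \ref{thm:main} from them.

\medskip
Let $R=\C[x_1,x_2,t]$, and let $J_L=(x_1,x_2)$ be the ideal of a line $L\subset\A^3$. For $J=R$ or $J=J_L$, let $\Quot_n(J)$ be the scheme of length $n$ quotients of $J$, and let $\Quot_n(J)_0$ be the closed subset of quotients supported at the origin. A plain $\nu$ denotes the Behrend function of the whole scheme $\Quot_n(J)$.

For $p\in Y$, set $J_p=J_L$ if $p\in C$ and $J_p=R$ otherwise. Since $Y$ and $C$ are smooth, we can fix an isomorphism
\[
\widehat{\OO}_{Y,p}\cong\C[[x_1,x_2,t]]
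\]
under which the ideal of $C$ is generated by $J_p$. Finite length quotients of $\II_C$ supported at $p$ then correspond to finite length quotients of $J_p$ supported at the origin.

If $Z\in I_n(Y,C)$, the sheaf $\II_C/\II_Z$ has constant Hilbert polynomial $n$. Its stalk at $p$ thus has finite length $n_p$, with $\sum_p n_p=n$, and defines a point
\[
Z_p\in\Quot_{n_p}(J_p)_0 .
\]
The first result says that the motion of $C$ contributes the same factor to both theories.

\begin{theorem}\label{thm:split}
\textup{(i)} For $Z\in I_n(Y,C)$ one has $\nu_I(Z)=\nu_H(C)\prod_p\nu(Z_p)$.

\textup{(ii)} The morphism $\Sym^nC\to P$, $D\mapsto(\OO_C(D),1)$, is a bijection onto $P_n(Y,C)$, and $\nu_P=(-1)^n\nu_H(C)$ on this locus.
\end{theorem}

The second result evaluates the contribution of one point. Put
\[
c_n(J)=\int_{\Quot_n(J)_0}\nu\,\dd\chi .
\]

\begin{theorem}\label{thm:punctual}
One has
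\[
\sum_{n\geq0}c_n(R)\,q^n=M(-q),\qquad
\sum_{n\geq0}c_n(J_L)\,q^n=\frac{M(-q)}{1+q}.
\]
\end{theorem}

Both results are proved in Section \ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be a quasi-projective variety and let $c(q)=\sum_k c_kq^k$ be a series with $c_0=1$. Writing zero-cycles as $\sum n_p\,p$, we have
\begin{equation}\label{eq:power}
\sum_{n\geq0}q^n\int_{\Sym^nV}\prod_pc_{n_p}\,\dd\chi
=\sum_{r\geq0}\binom{\chi(V)}{r}\bigl(c(q)-1\bigr)^r=c(q)^{\chi(V)}.
\end{equation}
Indeed, a cycle supported at exactly $r$ points arises in $r!$ ways from a list of $r$ distinct points and a list of $r$ positive multiplicities, and the space of lists of $r$ distinct points has Euler characteristic $\chi(V)(\chi(V)-1)\cdots(\chi(V)-r+1)$.

Theorem \ref{thm:split}(ii) and \eqref{eq:power}, with $V=C$ and $c_k=(-1)^k$, give
\[
\PPT_C(q)=\nu_H(C)\,q^{1-g}(1+q)^{-\chi(C)},\qquad \chi(C)=2-2g.
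\]

On the DT side, taking kernels defines a morphism $\Quot_n(\II_C)\to I$ which is a bijection onto $I_n(Y,C)$. We may therefore integrate over $\Quot_n(\II_C)$, and we do so along the support morphism to $\Sym^nY$. The fibre over $\sum n_p\,p$ is $\prod_p\Quot_{n_p}(J_p)_0$, up to a bijective morphism. By Theorem \ref{thm:split}(i), the integral of $\nu_I$ over it is $\nu_H(C)\prod_pc_{n_p}(J_p)$. A zero-cycle on $Y$ is the sum of one on $Y\setminus C$ and one on $C$. Applying \eqref{eq:power} to these two varieties and using Theorem \ref{thm:punctual}, we obtain
\begin{align*}
\DDT_C(q)&=\nu_H(C)\,q^{1-g}\,M(-q)^{\chi(Y\setminus C)}\left(\frac{M(-q)}{1+q}\right)^{\chi(C)}\\
&=M(-q)^{\chi(Y)}\cdot\PPT_C(q).
\end{align*}
The same computation with $C$ empty gives $\DDT_0(q)=M(-q)^{\chi(Y)}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Beyond standard algebraic geometry, the proofs of Theorems \ref{thm:split} and \ref{thm:punctual} use the following general facts.

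\begin{enumerate}
\item[(A)] The Behrend function is multiplicative on products, and $\nu_X=(-1)^dh^*\nu_{X'}$ for a smooth morphism $h\colon X\to X'$ of relative dimension $d$ \cite[Prop.~1.5]{Beh}. Hence $\nu_X(z)$ depends only on the $\C$-algebra $\widehat{\OO}_{X,z}$, because points of finite type schemes with isomorphic complete local rings have a common \'etale neighbourhood \cite[Cor.~2.6]{Artin}.

\item[(B)] If $X$ is the critical scheme of a regular function $f$ on a smooth variety $N$, then $\nu_X(z)=(-1)^{\dim N}(1-\chi(F_z))$, where $F_z$ is the Milnor fibre of $f$ at $z$ \cite[Section 1.2]{Beh}.

\item[(C)] At any critical point $z$ of such a function, isolated or not, the monodromy of $F_z$ has Lefschetz number zero. This is A'Campo's theorem \cite{AC}; see also the case $n=1$ of \cite[Thm.~1.1]{DL}.

\item[(D)] Fill a Young diagram with non-negative integers, weakly increasing along rows and columns. Counted by the sum of their entries, these fillings have generating function $\prod_u(1-q^{h(u)})^{-1}$, where $h(u)$ is the hook length of the cell $u$ \cite[Thm.~7.22.1]{Stanley}.
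\end{enumerate}

\subsection{Separating the curve from the points}

Let $A$ be a local Artinian $\C$-algebra with maximal ideal $\mm$ and residue field $\C$. Since $\mm$ is nilpotent, Nakayama's lemma holds without finiteness assumptions:
\begin{itemize}
\item[$(*)$] A map of $A$-modules that is surjective modulo $\mm$ is surjective. If it is bijective modulo $\mm$ and its target is flat, then it is bijective.
\end{itemize}

\begin{lemma}\label{lem:trace}
Let $B$ be an $A$-flat quotient ring of $A[[x_1,x_2,t]]$. Suppose that $B_0=B/\mm B$ is the quotient of $\C[[x_1,x_2,t]]$ by an ideal contained in $(x_1,x_2)$ with finite colength. Let $E\subset B$ be the largest ideal of finite length. Then
\[
B/E=A[[x_1,x_2,t]]/(x_1-a_1,\,x_2-a_2)\quad\text{for some }a_1,a_2\in\mm[[t]].
\]
\end{lemma}

\begin{proof}
Put $\Lambda=A[[t]]$. The $\C[[t]]$-module $B_0$ is finite, and $B_0[t^{-1}]=\C((t))$. By $(*)$, the $\Lambda$-module $B$ is finite and $\Lambda[t^{-1}]\to B[t^{-1}]$ is an isomorphism. Localization therefore gives a map of $\Lambda$-algebras
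\[
\rho\colon B\to\Lambda[t^{-1}].
\]
We claim that $\rho$ takes values in $\Lambda$.

Choose an exact sequence of $\Lambda$-modules
\[
0\to G_1\to G_0\to B\to0
\]
with $G_0$ finite and free. Since $B$ is $A$-flat, so is $G_1$, and $G_1/\mm G_1$ embeds in $G_0/\mm G_0$. Thus $G_1/\mm G_1$ is finite and free over the principal ideal domain $\C[[t]]$. Lifting a basis and applying $(*)$ shows that $G_1$ is finite and free over $\Lambda$. Given $b\in B$, lift multiplication by $b$ to an endomorphism $\phi_0$ of $G_0$, and let $\phi_1$ be its restriction to $G_1$. After inverting $t$, the sequence splits and its last term is free of rank one. By additivity of the trace,
\[
\rho(b)=\tr\phi_0-\tr\phi_1\in\Lambda,
\]
as claimed.

So $\rho$ maps $B$ onto $\Lambda$. Its kernel is the $t$-power torsion of a finite $\Lambda$-module, and so has finite length. It equals $E$, because $\Lambda$ has no nonzero ideal of finite length. Take $a_i=\rho(x_i)$. These series vanish modulo $\mm$, since a power of $t$ kills $x_i$ in $B_0$.
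\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
(i) Let $S$ be the support of $\II_C/\II_Z$. We construct a bijection, natural in $A$, between the deformations over $A$ of the point $Z\in I$ and those of the point
\[
\bigl(C,(Z_p)_{p\in S}\bigr)\in H\times\prod_{p\in S}\Quot_{n_p}(J_p).
\]
The two complete local rings are then isomorphic, and (A) gives the formula.

Let $\mathcal Z\subset Y\times\Spec A$ be a flat deformation of $Z$. Let $\mathcal E\subset\OO_{\mathcal Z}$ be the ideal of sections supported on $S$, and let $\mathcal C\subset\mathcal Z$ be the subscheme it defines. Then $\mathcal C$ is a flat deformation of $C$. Indeed, it agrees with $\mathcal Z$ away from $S$, and it is empty near $S\setminus C$. At $p\in S\cap C$, the stalk $\mathcal E_p$ is the largest ideal of finite length in $\OO_{\mathcal Z,p}$, and also in its completion, so Lemma \ref{lem:trace} applies. It follows that $\mathcal E=\II_{\mathcal C}/\II_{\mathcal Z}$ is $A$-flat, with closed fibre $\II_C/\II_Z$.

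Conversely, take a flat deformation $\mathcal C$ of $C$ and an $A$-flat quotient $\II_{\mathcal C}\twoheadrightarrow\mathcal E$ lifting $\II_C\twoheadrightarrow\II_C/\II_Z$. The kernel defines a subscheme $\mathcal Z$ with an exact sequence
\[
0\to\mathcal E\to\OO_{\mathcal Z}\to\OO_{\mathcal C}\to0,
\]
so $\mathcal Z$ is a flat deformation of $Z$. This construction commutes with base change in $A$. It is inverse to the previous one, because $\OO_{\mathcal C}$ has no nonzero sections of finite support.

It remains to describe the quotients $\mathcal E$ for a given $\mathcal C$. Such a quotient is the direct sum of its stalks, and these are independently chosen quotients of the completed ideals $\widehat{\II}_{\mathcal C,p}\subset A[[x_1,x_2,t]]$, for $p\in S$. If $p\notin C$, this is the unit ideal. If $p\in C$, then $A[[t]]\to\widehat{\OO}_{\mathcal C,p}$ is an isomorphism by $(*)$, so the ideal is $(x_1-a_1,x_2-a_2)$ for unique $a_i\in\mm[[t]]$. The automorphism
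\[
x_1\mapsto x_1+a_1,\qquad x_2\mapsto x_2+a_2,\qquad t\mapsto t
\]
carries it to $(x_1,x_2)$. This automorphism is the identity modulo $\mm$, and it is natural in $A$ because the $a_i$ are unique. In both cases the choices of $\mathcal E_p$ are thereby identified with the deformations of $Z_p$ in $\Quot_{n_p}(J_p)$, as required.

\smallskip
(ii) Let $(F,s)\in P_n(Y,C)$. As $F$ has class $[C]$, it has length one at the generic point of $C$. Purity then forces $\II_CF=0$ and makes $F$ a line bundle on $C$. Hence $(F,s)\cong(\OO_C(D),1)$ for a unique $D\in\Sym^nC$.

Let $(\mathcal F,\sigma)$ be a flat deformation of $(F,s)$ over $A$. By $(*)$, the sheaf $\mathcal F$ is locally generated by one element. It is therefore a line bundle on the subscheme $\mathcal C$ defined by its annihilator. Since $\OO_{\mathcal C}$ is locally isomorphic to $\mathcal F$, this subscheme is a flat deformation of $C$. The section $\sigma$ is injective on the closed fibre, so it cuts out a relative effective divisor $\mathcal D\subset\mathcal C$ deforming $D$. Conversely, any such $(\mathcal C,\mathcal D)$ gives the deformation $(\OO_{\mathcal C}(\mathcal D),1)$, and the two constructions are mutually inverse.

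Thus the complete local ring of $P$ at $(F,s)$ is that of the relative Hilbert scheme of $n$ points on the universal curve over $H$, at the point $(C,D)$. Over the open locus of smooth curves, this relative Hilbert scheme is smooth of relative dimension $n$. Now apply (A).
\end{proof}

\subsection{The contribution of a point}

Let $J=R$ or $J=J_L$. We identify a point of $\Quot_n(J)$ with its kernel, an ideal of colength $n$ in $J$.

\begin{lemma}\label{lem:sign}
If $z\in\Quot_n(J)$ is a monomial ideal, then $\nu(z)=(-1)^n$.
\end{lemma}

\begin{proof}
We first write $\Quot_n(J_L)$ as a critical locus. Consider three $n\times n$ matrices $X_1,X_2,T$, two column vectors $v_1,v_2$ and a row vector $w$. Let $U$ be the open set of such data for which $v_1,v_2$ generate $\C^n$ under the three matrices. The group $\GL_n$ acts freely on $U$, making it a principal bundle over a smooth variety $N$ of dimension $2n^2+3n$. (Local slices are obtained by requiring $n$ given vectors, each a word in the matrices applied to some $v_i$, to be the standard basis.) The invariant function
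\[
f=\tr\bigl(T[X_1,X_2]\bigr)+w(X_2v_1-X_1v_2)
\]
has critical equations
\[
[X_1,X_2]=0,\qquad X_2v_1=X_1v_2,\qquad [X_i,T]=v_iw,\qquad wX_i=0\qquad(i=1,2).
\]
For a solution in $U$, with values in any commutative $\C$-algebra, and for all $k\geq0$, we get
\begin{gather*}
wT^kv_i=\tr\bigl(T^k[X_i,T]\bigr)=0,\\
wT^{k+1}X_i=wT^k(X_iT-v_iw)=(wT^kX_i)\,T.
\end{gather*}
By induction, $wT^kX_i=0$ for all $k$. A word in the three matrices either is a power of $T$ or begins with some $T^kX_i$. So $w$ kills every word applied to $v_1$ or $v_2$, and hence $w=0$.

The remaining equations say that the three matrices commute and that $X_2v_1=X_1v_2$. The Koszul relation generates all relations between $x_1$ and $x_2$, so this means exactly that $x_i\mapsto v_i$ defines a surjection of $R$-modules, with $x_1,x_2,t$ acting on the target by $X_1,X_2,T$. Thus $\Quot_n(J_L)$ is the critical scheme of $f$ on $N$.

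For $J=R$, take a single generating vector $v$, omit $w$, and put $f=\tr(T[X_1,X_2])$. The critical equations say that the matrices commute, so the critical scheme is $\Quot_n(R)$, as in \cite[Prop.~3.1]{BBS}. Here $\dim N=2n^2+n$.

In both cases $\dim N\equiv n\pmod 2$, so by (B) it suffices to prove $\chi(F_z)=0$. If $f$ is identically zero, then $F_z$ is empty. Otherwise, let $\lambda\in S^1$ act on $N$ by multiplying $T$ and $w$ by $\lambda$. Then $f(\lambda\cdot u)=\lambda f(u)$. On $\Quot_n(J)$ this action rescales the variable $t$, so it fixes the monomial ideal $z$. Choose holomorphic coordinates centred at $z$ in which $S^1$ acts by unitary matrices. Small balls about $z$ are invariant, so the map $(\lambda,u)\mapsto\lambda\cdot u$ on $S^1\times F_z$ trivializes the Milnor fibration. The monodromy is therefore the identity, and $\chi(F_z)$ is its Lefschetz number. This vanishes by (C).
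\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:punctual}]
The torus $(\C^\times)^3$ acts on $\Quot_n(J)$, preserving $\nu$ and $\Quot_n(J)_0$. Its fixed points are the monomial ideals of colength $n$ in $J$, all of which lie in $\Quot_n(J)_0$. If $e_n(J)$ is their number, Lemma \ref{lem:sign} gives $c_n(J)=(-1)^ne_n(J)$.

For such an ideal $K$, let $\pi_{ij}$ be the number of monomials $x_1^ix_2^jt^k$ in $J$ but not in $K$. This identifies the ideals with arrays of non-negative integers of sum $n$, weakly decreasing in $i$ and in $j$. The index set is $\N^2$ for $J=R$, and $\N^2\setminus\{(0,0)\}$ for $J=J_L$. For any $\ell>n$, these arrays vanish outside the square $0\leq i,j<\ell$. After a half-turn they are the fillings counted by (D), for the $\ell\times\ell$ square and for that square with a corner removed, respectively.

In the full square, the cell $(i,j)$ has hook length $i+j+1$. As $\ell\to\infty$ there are $k$ hooks of each length $k$, so $\sum_ne_n(R)q^n=M(q)$. Removing $(0,0)$ affects only the hooks on the two axes. Their lengths change from $1,2,2,3,3,\dots$ to $1,1,2,2,3,3,\dots$, so in the limit there is exactly one additional hook, of length one. Hence $\sum_ne_n(J_L)q^n=M(q)/(1-q)$. Replacing $q$ by $-q$ completes the proof.
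\end{proof}

\end{document}
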